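# Small sets in profinite actions of surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frączyk asked whether a profinite action of a group can be infinitesimally contained in the action of the group on itself, so that all sets of small measure behave like finite subsets of the group. We construct such actions for all lattices in $\mathrm{PSL}_2(\mathbb R)$, including closed surface groups, and show that none exists if the group contains three commuting nonamenable subgroups. The construction combines an entropy bound for towers of graph coverings with a comparison between random covers of surfaces and of graphs. It also yields covers of any closed orientable hyperbolic surface whose small domains have asymptotically optimal isoperimetric constant.

## 1 Introduction

Many applications of expander graphs depend on the behavior of small sets of vertices, see, e.g., Hoory, Linial and Wigderson (2006). Small sets also matter in measured group theory, because a graphing of cost close to 1 has all its branching on a set of small measure. For profinite actions, cost in turn governs the rank of finite index subgroups, see Abért and Nikolov (2012). In both settings one wants to know whether small sets can have any geometry that is not already present in finite subsets of the acting group.

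To make this precise, let a countable group $\Gamma$ act on a probability space $(X,\mu)$ preserving the measure. Following Frączyk (2025), the action is *infinitesimally contained in $\Gamma$* if for all finite $F\subset\Gamma$, $k\in\mathbb N$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever $0<\mu(A_i)\le\delta$ for $1\le i\le k$, there are $\lambda>0$ and $B_1,\dots,B_k\subset\Gamma$ such that

$$
\big|\mu(A_i\cap\gamma A_l)-\lambda|B_i\cap\gamma B_l|\big|\le\varepsilon\max_{r}\mu(A_r),\qquad \gamma\in F,\ 1\le i,l\le k. \tag{1.1}
$$

Frączyk proved this for the Bernoulli shift, and hence for all actions weakly contained in it. He asked whether there are other examples, and in particular whether there is a profinite one. Here a *profinite action* is the action on $X=\varprojlim V_j$, where $V_j=\Gamma/\Gamma_j$ carries the uniform measure and $\Gamma_0>\Gamma_1>\cdots$ is a strictly decreasing chain of finite index subgroups.

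For free groups, this is a question about lossless expansion in towers of graph coverings. Such towers are studied in the recent preprint *Measure hyperfiniteness and lossless expansion* (2026), cited below as MHLE. We take the level set estimate (A.4) from its Proposition 35, and we claim no novelty for the free case.

For a closed surface group, the permutations that define a cover must satisfy a relation, so the usual counting argument for independent permutations does not apply. Random covers of closed surfaces are well understood locally (Magee and Puder, 2023) and spectrally (Magee, Puder and van Handel, 2025). However, even an optimal spectral gap does not force optimal expansion of small sets, see Kahale (1995) and Kamber and Kaufman (2022).

We answer Frączyk's question positively for closed surface groups by showing that the relation can be absorbed at negligible cost. Outside a subsurface of genus at least 2, the law of a random cover has bounded density with respect to that of a random cover of a graph. Moreover, a surface of large genus contains such a subsurface that almost avoids any prescribed distribution of mass. Deleting few edges to make a surface group free is familiar from work on treeability, see Conley, Gaboriau, Marks and Tucker-Drob (2021). Here the deleted edges must be few relative to an arbitrarily small set, so they have to depend on that set.

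The positive results are stated in Section 2, and their conditions are checked for random covers in Subsection 2.1. Section 3 gives a class of groups for which the answer is negative. The remaining proofs are in the Appendix.

Unless stated otherwise, graphs are finite. They may be disconnected and may have loops and parallel edges. Every edge $e$, including a loop, has two *ends* $(x,e)$, and the degree of $x$ is the number of ends at $x$. For a vertex set $W$, let $E(W)$ and $E^+(W)$ be the sets of edges with both ends in $W$ and with at least one end in $W$, respectively, and let $\partial W=E^+(W)\setminus E(W)$. The weight of a set is the sum of the weights of its elements, and $0\log 0=0$.

## 2 Small set asymptotics

We use one condition on a chain and one on a sequence $(G_j)$ of graphs with bounded degrees.

**(F)** For every $\gamma\ne1$, the proportion of points of $V_j$ fixed by $\gamma$ tends to 0.

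**(H)** For every $\varepsilon>0$ there are $\delta>0$ and $K\in\mathbb N$ with the following property. For all $j$ and all $U\subset V(G_j)$ with $|U|\le\delta|V(G_j)|$, one can delete at most $\varepsilon|U|$ edges from the graph induced on $U$ so that every component has at most $K$ vertices.

Condition (F) is essential freeness, and (H) says that small sets are hyperfinite. A chain is said to satisfy (H) if, for every finite $S\subset\Gamma$, its Schreier graphs do. These have an edge from $x$ to $sx$ for each $(x,s)\in V_j\times S$.

**Theorem 2.1.** *If a chain satisfies (F) and (H), then its profinite action is infinitesimally contained in $\Gamma$.*

Since $\delta$ must not depend on $j$, we need to prevent losses from accumulating along a tower. Fix a degree bound $\Delta\ge1$ and $\eta\in(0,1/2]$, and put

$$
\alpha:=(\mathrm e\,2^{\Delta+1})^{-1/\eta},\qquad c:=\eta^2/\Delta .
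$$

Nonnegative weights $m$ on the vertices and $w$ on the edges of a graph $G$ are called *$\eta$-dense* if

$$
w(e)\le m(x)\ \text{ for every end }(x,e),\qquad w(E^+(W))\ge(1+2\eta)\,m(W)\ \text{ for every }W\subset V(G).
$$

For an $n$-sheeted covering $\pi:G'\to G$, consider the following conditions.

**(L$_\eta$)** Every $W\subset V(G')$ with at most $\alpha n$ points in each fibre satisfies $|E(W)|\le(1+\eta)|W|$.

**(P$_\eta$)** For all $\eta$-dense $(m,w)$ on $G$ and all $f:V(G')\to\mathbb R$,

$$
c\sum_{x}m(\pi x)\big(f(x)-\bar f(x)\big)^2\le\sum_{e=xy}w(\pi e)\big(f(x)-f(y)\big)^2,
$$

where the sums run over $G'$ and $\bar f(x)$ is the mean of $f$ on the fibre containing $x$.

The first condition controls sets that become much sparser in a single step. The second controls sets that thin out gradually over many steps.

**Theorem 2.2.** *Let $G_{j+1}\to G_j$, $j\ge0$, be coverings of graphs with degrees at most $\Delta$. Suppose that, for each $\eta\in\{1/2,1/3,\dots\}$, all but finitely many of them satisfy (L$_\eta$) and (P$_\eta$). Then $(G_j)$ satisfies (H).*

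This criterion does not apply to the Schreier graphs of a surface group, because the relator produces many short cycles. We will apply it to infinitely many auxiliary towers at once, and so obtain our main result.

**Theorem 2.3.** *Suppose that $\Gamma$ has a finite index subgroup $\Gamma_0$ which is either the fundamental group of a closed orientable surface of genus at least 2 or free of finite rank at least 2. Then some chain starting with $\Gamma_0$ satisfies (F) and (H).*

*In particular, every lattice $\Gamma$ in $\mathrm{PSL}_2(\mathbb R)$ has an essentially free ergodic profinite action that is infinitesimally contained in $\Gamma$.*

**Corollary 2.4.** *Every closed orientable hyperbolic surface has a tower of connected finite covers $\Sigma_j$, of degrees tending to infinity, with the following property. For each $\varepsilon>0$ there is $\delta>0$ such that, for all $j$,*

$$
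\operatorname{length}(\partial\Omega)\ge(1-\varepsilon)\operatorname{area}(\Omega)
$$

*for every compact domain $\Omega\subset\Sigma_j$ with smooth boundary and $\operatorname{area}(\Omega)\le\delta\operatorname{area}(\Sigma_j)$.*

*Remark 2.1.*

(a) The actions in Theorem 2.3 are not weakly contained in the Bernoulli shift. The nonamenable group $\Gamma_1$ preserves a set of measure $1/|V_1|$, whereas it acts strongly ergodically on the Bernoulli shift.

(b) The constant 1 in Corollary 2.4 is optimal, as large embedded discs show. Some restriction on the area is necessary: the Cheeger constant of a closed hyperbolic surface is at most $2/\pi+o(1)$ as the genus grows (Budzinski, Curien and Petri, 2022).

### 2.1 Random covers

A *random covering* of a graph $G$ is obtained by assigning independent uniform permutations $\sigma_e\in S_n$ to its arbitrarily oriented edges. We first show that, for fixed $G$ and $\eta$, it satisfies (L$_\eta$) and (P$_\eta$) with probability tending to 1 as $n\to\infty$.

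Condition (L$_\eta$) follows from a standard first moment argument. If it fails, choose a minimal violating set $W$. By minimality, every $W'\subset W$ meets at least $(1+\eta)|W'|$ edges of $E(W)$. Let $W$ have $s_x$ points over $x$ and $r_e$ edges over $e$. Ignore vertices with $s_x=0$ and put $\lambda_x=\log(n/s_x)$. Applying the preceding bound to the part of $W$ over $\{\lambda>u\}$ and integrating in $u$ gives

$$
\sum_{e=xy}r_e\max(\lambda_x,\lambda_y)\ge(1+\eta)\sum_xs_x\lambda_x. \tag{2.1}
$$

Given $(s_x)$, there are at most $\prod_x(\mathrm en/s_x)^{s_x}$ choices of $W$. Direct each base edge towards an endpoint with the smaller value of $s$. There are at most $\prod_x2^{\Delta s_x}$ choices for the starting points of the edges in $E(W)$. For each choice, the probability that all these edges end in $W$ is at most $\exp(-\sum_e r_e\max(\lambda_x,\lambda_y))$. By (2.1), the failure probability is therefore at most

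$$
\Big(1+\sum_{1\le s\le\alpha n}\big(\mathrm e\,2^\Delta(s/n)^\eta\big)^s\Big)^{|V(G)|}-1 .
$$

The $s$-th summand is at most $2^{-s}$ and tends to 0, so the bound tends to 0.

For (P$_\eta$) we use Theorem 2 of Bordenave and Collins (2019). It states that, for fixed square matrices $b_0=b_0^*$ and $b_e$, the spectrum of

$$
b_0\otimes I+\sum_e\big(b_e\otimes\sigma_e+b_e^*\otimes\sigma_e^{-1}\big), \tag{2.2}
$$

with the second factor restricted to vectors of mean zero, converges in probability in Hausdorff distance. The limit is the spectrum of the same expression with the $\sigma_e$ replaced by free generators in the regular representation.

The limit operator acts on an infinite forest covering $G$. Lift an $\eta$-dense pair $(m,w)$ to this forest, and let $W$ be a finite vertex set with $s_x$ points over $x$. Summing the density inequality over the sets $\{s>i\}$, $i\ge0$, gives

$$
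w(E^+(W))\ge\sum_{e=xy}w(e)\max(s_x,s_y)\ge(1+2\eta)m(W).
$$

Since we are in a forest,

$$
w(E(W))\le\int_0^\infty|E(W\cap\{m>u\})|\,du\le m(W). \tag{2.3}
$$

Thus $w(\partial W)\ge2\eta\,m(W)$. For finitely supported $f$, apply this to the level sets of $f^2$ and use the Cauchy–Schwarz inequality:

$$
2\eta\sum mf^2\le\sum_{e=xy}w(e)|f(x)^2-f(y)^2|\le\Big(\sum_{e=xy}w(e)(f(x)-f(y))^2\Big)^{1/2}\Big(2\Delta\sum mf^2\Big)^{1/2}.
$$

Hence $\sum w(e)(f(x)-f(y))^2\ge2c\sum mf^2$ on the forest.

Write this quadratic form in the variable $\sqrt m f$, and extend it by the identity on fibres where $m=0$. The resulting operator has the form (2.2), and its limit is at least $2c$. Because $w(e)\le m(x)$, its coefficients range over a bounded subset of a finite-dimensional space as $(m,w)$ varies. The bottom of the spectrum is Lipschitz in these coefficients, uniformly in $n$. A finite net therefore shows that, with probability tending to 1, all these operators are at least $c$ on functions with zero fibre means. Subtracting the fibre means from $f$ does not increase the right-hand side of (P$_\eta$), so (P$_\eta$) follows.

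Now let $\Sigma$ be a closed orientable surface of genus $g\ge2$. A *random covering* of $\Sigma$ is given by a uniform element of $\operatorname{Hom}(\pi_1\Sigma,S_n)$. We need two facts about the irreducible characters $\psi$ of $S_n$. By Theorem 1.1 of Liebeck and Shalev (2004),

$$
Z:=\sup_n\sum_\psi\psi(1)^{-2}<\infty .
$$

By the Frobenius formula (see the appendix of Lando and Zvonkin, 2004), for fixed $c_1,\dots,c_k\in S_n$, the equation $\prod_{i\le h}[a_i,b_i]\prod_{i\le k}z_ic_iz_i^{-1}=1$ has exactly

$$
(n!)^{2h+k-1}\sum_\psi\psi(1)^{2-2h}\prod_{i\le k}\frac{\psi(c_i)}{\psi(1)} \tag{2.4}
$$

solutions in $a_i,b_i,z_i$. In particular,

$$
(n!)^{2g-1}\le|\operatorname{Hom}(\pi_1\Sigma,S_n)|\le Z\,(n!)^{2g-1}. \tag{2.5}
$$

Counting invariant subsets shows that the covering is disconnected with probability at most $Z^2\sum_{0<i<n}\binom ni^{2-2g}\to0$.

Let $N\subset\Sigma$ be a compact subsurface with nonempty boundary and $\kappa$ components, each of genus at least 2. The closure $Y$ of its complement deformation retracts onto a graph $R$. We claim that, for every set $\mathcal B$ of isomorphism classes of $n$-sheeted coverings of $R$,

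$$
P\{\text{random covering of }\Sigma\text{, restricted to }R\text{, lies in }\mathcal B\}\le Z^\kappa\,P\{\text{random covering of }R\text{ lies in }\mathcal B\}. \tag{2.6}
$$

To prove this, mark one point on each of the $b$ boundary circles of $N$, and count coverings together with labellings of the fibres over the marked points. Each marked point beyond the first in a component multiplies the count by $n!$, and does not change the induced law on isomorphism classes. There are $(n!)^{b-\chi(Y)}$ labelled coverings of $Y$, and the uniform law on them induces the random covering of $R$. By (2.5), there are at least $(n!)^{b-\chi(\Sigma)}$ labelled coverings of $\Sigma$.

A labelled covering of $\Sigma$ is a pair of labelled coverings of $Y$ and $N$ with matching boundary monodromies. Consider a component of $N$ of genus $h$ with $k$ boundary circles. Its labelled coverings with prescribed boundary monodromies are the solutions counted in (2.4) that have $z_1=1$. Since $h\ge2$ and $|\psi(c_i)|\le\psi(1)$, there are at most $Z(n!)^{2h+k-2}$ of them. So each labelled covering of $Y$ has at most $Z^\kappa(n!)^{-\chi(N)}$ extensions. As $\chi(\Sigma)=\chi(Y)+\chi(N)$, its probability is at most $Z^\kappa(n!)^{\chi(Y)-b}$, which proves (2.6).

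Consequently, the restriction to $R$ of a random covering of $\Sigma$ also satisfies (L$_\eta$) and (P$_\eta$) with probability tending to 1.

## 3 Obstructions

Residual finiteness does not suffice for a positive answer, even among finitely generated linear groups.

**Theorem 3.1.** *If $\Gamma$ contains three pairwise commuting nonamenable subgroups, then no profinite action of $\Gamma$ is infinitesimally contained in $\Gamma$.*

This applies to $\mathrm{SL}_n(\mathbb Z)$ for $n\ge6$, using three diagonal blocks, whereas $\mathrm{SL}_2(\mathbb Z)$ is covered by Theorem 2.3. The answer to Frączyk's question therefore depends on the group. We do not obtain a classification. In particular, neither theorem covers hyperbolic 3-manifold groups.

## Appendix A: Proofs

### A.1 Proof of Theorem 2.1.

Fix $F$, $k$ and $\varepsilon$. Apply (H) with $S=F$ and $\varepsilon'=\varepsilon/(2k)$ to obtain $\delta'$ and $K$, and put $\delta=\delta'/(2k)$.

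Let $0<\mu(A_i)\le\delta$ and $a=\max_i\mu(A_i)$. Choose $A_i^j\subset V_j$ whose preimages in $X$ converge to $A_i$ in measure. Their union $U$ satisfies $|U|\le(ka+o(1))|V_j|\le\delta'|V_j|$ for large $j$. Delete at most $\varepsilon'|U|$ edges so that the components of $U$ have at most $K$ points.

Call a component $C$ good if it contains a point $x$ that is fixed by no nontrivial element of $F$-length at most $2K$. By (F), only $o(|V_j|)$ points lie in the other components. For good $C$, let $\tilde C$ be the set of elements $h$ of $F$-length less than $K$ with $hx\in C$. Then $h\mapsto hx$ is a bijection $\tilde C\to C$. Moreover, for $h,h'\in\tilde C$ and $\gamma\in F$, we have $\gamma h=h'$ if and only if $\gamma hx=h'x$.

As $\Gamma$ is infinite, we can right-translate the sets $\tilde C$ so that they are disjoint and no $F$-edge joins two of them. Let $B_i$ consist of the points corresponding to $A_i^j$. For $\gamma\in F$,

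$$
0\le|A_i^j\cap\gamma A_l^j|-|B_i\cap\gamma B_l|\le\varepsilon'|U|+o(|V_j|).
$$

With $\lambda=1/|V_j|$, the left-hand side of (1.1) is thus at most $\varepsilon a/2+o(1)$. Taking $j$ large proves the theorem. ∎

### A.2 Proof of Theorem 2.2.

We first bound the number of edges in a small set. The telescoping of entropies below is in the spirit of the entropy support maps of Frączyk (2025).

**Proposition A.1.** *Under the assumptions of Theorem 2.2, for each $\eta\in\{1/2,1/3,\dots\}$ there is $\delta>0$ such that $|E(U)|\le(1+2\eta)|U|$ for all $k$ and all $U\subset V(G_k)$ with $|U|\le\delta|V(G_k)|$.*

*Proof.* Let (L$_\eta$) and (P$_\eta$) hold from level $j_0$ on. Let $U\subset V(G_k)$ be minimal with $|E(U)|>(1+2\eta)|U|$. It suffices to bound $|V(G_k)|/|U|$ independently of $k$ and $U$, so we may assume $k>j_0$.

For $j\le k$, let $m_j$ and $w_j$ be the projections to $G_j$ of the counting measures on $U$ and $E(U)$, both divided by $|U|$. Distinct lifts of an end lie at distinct vertices, so $w_j(e)\le m_j(x)$ for every end $(x,e)$. Together with minimality, this shows that $(m_j,w_j)$ is $\eta$-dense. Define

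$$
\Phi_j:=\sum_xm_j(x)\log\big(|V(G_j)|\,m_j(x)\big),\qquad \Psi_j:=\sum_{(x,e)}w_j(e)\log\frac{w_j(e)}{m_j(x)} .
$$

Then

$$
\Phi_k=\log\frac{|V(G_k)|}{|U|},\qquad\Phi_{j_0}\le\log|V(G_{j_0})|,\qquad-\Delta\le\Psi_j\le0,
$$

where the last bound uses $w\log(w/m)\ge-m$. We will find $C=C(\eta,\Delta)$ such that

$$
\Phi_{j+1}-\Phi_j\le C(\Psi_{j+1}-\Psi_j),\qquad j_0\le j<k. \tag{A.1}
$$

Summation then gives $|V(G_k)|/|U|\le|V(G_{j_0})|\,\mathrm e^{C\Delta}$, as required.

Fix $j$, and let $\pi:G_{j+1}\to G_j$ have $n$ sheets. On $G_{j+1}$ put

$$
\bar m(x)=\frac{m_j(\pi x)}n,\quad\bar w(e)=\frac{w_j(\pi e)}n,\quad t_x=\frac{m_{j+1}(x)}{\bar m(x)},\quad t_e=\frac{w_{j+1}(e)}{\bar w(e)},
$$

with $0/0=0$. Both ratios have mean 1 on each fibre where their denominator is positive. Let

$$
\phi(a,b):=a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2 .
$$

The two increments in (A.1) are

$$
I:=\Phi_{j+1}-\Phi_j=\sum_x\bar m(x)\phi(t_x,1),\qquad D:=\Psi_{j+1}-\Psi_j=\sum_{(x,e)}\bar w(e)\phi(t_e,t_x).
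$$

We begin by bounding $Q:=\sum_x\bar m(x)(\sqrt{t_x}-1)^2$. Suppose $\sqrt t$ has mean $\beta\le1$ on a fibre where $\bar m>0$. Then $(\sqrt t-1)^2$ has mean $2(1-\beta)\le2(1-\beta^2)$ there, which is twice the variance of $\sqrt t$. Applying (P$_\eta$) to $f=\sqrt t$ gives

$$
Q\le\frac2c\sum_{e=xy}\bar w(e)\big(\sqrt{t_x}-\sqrt{t_y}\big)^2\le\frac{4D}c . \tag{A.2}
$$

Put $T=1/\alpha\ge4$ and $\ell(t)=\max\{\log(t/T),0\}$. For $t\le T$ we have $\phi(t,1)\le(t-1)^2\le4T(\sqrt t-1)^2$. For $t>T$ we have $\phi(t,1)\le t\ell(t)+t\log T$ and $t\le4(\sqrt t-1)^2$. Hence

$$
I\le4TQ+\sum_xm_{j+1}(x)\ell(t_x). \tag{A.3}
$$

The last sum is handled by the level set argument of MHLE. For $u\ge T$, the set $W_u=\{x:t_x>u\}$ has at most $\alpha n$ points in each fibre. Applying (L$_\eta$) to its subsets, as in (2.3), gives

$$
w_{j+1}(E(W_u))\le(1+\eta)m_{j+1}(W_u).
$$

Density then implies $w_{j+1}(\partial W_u)\ge\eta\,m_{j+1}(W_u)$. Integration against $du/u$ over $(T,\infty)$ yields

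$$
\eta\sum_xm_{j+1}(x)\ell(t_x)\le\sum_{e=xy}w_{j+1}(e)|\ell(t_x)-\ell(t_y)|\le\sum_{(x,e)}\bar w(e)\,t_e|\ell(t_e)-\ell(t_x)|. \tag{A.4}
$$

The quantity $a|\ell(a)-\ell(b)|$ vanishes if $\max(a,b)\le T$. Otherwise it is at most $|a\log(a/b)|\le\phi(a,b)+|a-b|$, and

$$
|a-b|\le\max(a,b)\le4\big(\sqrt{\max(a,b)}-1\big)^2\le8\phi(a,b)+8(\sqrt b-1)^2 .
$$

So the right-hand side of (A.4) is at most $9D+8\Delta Q$. Together with (A.2) and (A.3), this proves (A.1) with $C=16T/c+(9+32\Delta/c)/\eta$. ∎

*Proof of Theorem 2.2.* Take $\delta$ from Proposition A.1, fix $K\in\mathbb N$, and let $|U|\le\delta|V(G_k)|$. Components of $U$ with at most $K$ vertices are left unchanged. A component with $s>K$ vertices becomes a tree after deleting at most $2\eta s+1$ edges.

In a rooted tree with more than $K$ vertices, choose a lowest vertex whose subtree has more than $K$ vertices. One of its children has a subtree of size between $K/\Delta$ and $K$. Cutting off such subtrees repeatedly uses at most $\Delta s/K$ edges. In total we delete at most $(2\eta+(\Delta+1)/K)|U|$ edges, and (H) follows. ∎

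### A.3 Proof of Theorem 2.3.

The first lemma allows us to change generators and to pass to finite index subgroups.

**Lemma A.2.** *Let $(G_j)$ and $(G_j')$ have bounded degrees, and let $|V(G_j)|\le M|V(G_j')|$ for a constant $M$. Suppose there are maps $\theta_j:V(G_j)\to V(G'_j)$ that are at most $M$-to-one and send adjacent vertices to vertices at distance at most $M$. If $(G'_j)$ satisfies (H), then so does $(G_j)$.*

*Proof.* Given a small set $U$, let $U'$ be the $M$-neighborhood of $\theta_j(U)$. Then $|U'|\le C|U|$, where $C$ depends only on $M$ and the degree bounds. In particular $U'$ is small too. Delete at most $\varepsilon|U'|$ edges from $U'$ to leave components of size at most $K$.

Now delete each edge of $U$ whose endpoints are mapped to different components. The images of its endpoints are joined in $U'$ by a path of length at most $M$, which must contain a deleted edge. Each deleted edge of $U'$ accounts for boundedly many edges of $U$ in this way. We thus delete $O(\varepsilon|U|)$ edges and leave components of size at most $MK$. ∎

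The second lemma provides the subsurfaces needed for (2.6).

**Lemma A.3.** *Let $\varepsilon>0$ and $M=\lfloor4/\varepsilon\rfloor+1$. Let $G^*$ be a graph with even degrees, cellularly embedded in a closed connected orientable surface $\Sigma$ of genus $g>3M^4$. For every probability measure on the edges of $G^*$, there is a connected subgraph of mass at most $\varepsilon$ whose regular neighborhood has genus at least 2.*

*Proof.* Follow an Euler tour of $G^*$. Whenever the next edge would raise the mass of the current trail above $\varepsilon/4$, discard that edge and start a new trail. This produces at most $M$ trails $P_i$, each of mass at most $\varepsilon/4$, and at most $M$ discarded edges. The real cycle space of $P=\bigcup_iP_i$ therefore has codimension at most $M$ in that of $G^*$.

For each pair $i\le l$ such that $P_i$ and $P_l$ share a vertex, let $Z_{il}$ be the cycle space of the connected graph $P_i\cup P_l$. We claim that $\sum Z_{il}$ has codimension at most $M^2$ in the cycle space of $P$. Choose a root in each $P_i$, and paths $p_i(v)$ in $P_i$ from the root to each vertex $v$. An edge $e$ of $P_i$ from $u$ to $v$ gives the cycle $p_i(u)+e-p_i(v)\in Z_{ii}$. Modulo these cycles, every closed walk in $P$ is a sum of chains $p_i(v)-p_l(v)$ with $v\in P_i\cap P_l$. For a fixed pair of indices, any two such chains differ by an element of $Z_{il}$. This proves the claim.

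Let $H_{il}$ be the image of $Z_{il}$ in $H_1(\Sigma;\mathbb R)$. As the embedding is cellular, $\sum H_{il}$ has codimension at most $2M^2$. The intersection form on this sum thus has rank at least $2g-4M^2>2M^4$. That rank is at most the sum of the ranks of the pairings $H_{il}\times H_{i'l'}\to\mathbb R$. There are at most $M^4$ such pairings, so one of them has rank at least 3.

The corresponding graphs $P_i\cup P_l$ and $P_{i'}\cup P_{l'}$ must meet. Their union is therefore connected, and it has mass at most $\varepsilon$. The intersection form of its regular neighborhood has rank at least 3. Since this rank is twice the genus, the genus is at least 2. ∎

*Proof of Theorem 2.3.* Suppose first that $\Gamma_0=\pi_1\Sigma_0$, where $\Sigma_0$ has genus $g_0\ge2$. Give $\Sigma_0$ its standard cell structure with one vertex and one $4g_0$-gon. We construct connected covers $\Sigma_{j+1}\to\Sigma_j$ inductively and put $\Gamma_j=\pi_1\Sigma_j$. The 1-skeleton $G_j$ of $\Sigma_j$ is the Schreier graph of $\Gamma_0/\Gamma_j$ for the standard generators, and its dual graph is $4g_0$-regular.

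Call a set $\mathcal D$ of edges of $G_J$ *admissible* if its dual edges form a connected graph whose regular neighborhood $N$ has genus at least 2. We take $N$ disjoint from $G_J-\mathcal D$. For each admissible $\mathcal D$, let $Y$ be the closure of $\Sigma_J\setminus N$, and fix a graph $R$ onto which $Y$ deformation retracts. For $j\ge J$, denote the preimages in $\Sigma_j$ by $\mathcal D_j$, $N_j$ and $R_j$. The degrees of $R_j$ are bounded independently of $j$. By the Riemann–Hurwitz formula, applied after capping the boundaries, every component of $N_j$ has genus at least 2.

Enumerate $\Gamma\setminus\{1\}$. Given $\Sigma_j$, choose a covering $\Sigma_{j+1}\to\Sigma_j$ with $n\ge2$ sheets such that:

1. It is connected.
2. For every $J\le j$, every admissible $\mathcal D$ at level $J$ and every $\eta\in\{1/2,\dots,1/(j+2)\}$, the covering $R_{j+1}\to R_j$ satisfies (L$_\eta$) and (P$_\eta$).
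3. For each of the first $j$ elements $\gamma$, the proportion of points fixed by $\gamma$ in $V_{j+1}$ is at most half that in $V_j$.

These are finitely many requirements, and a random covering meets each with probability tending to 1 as $n\to\infty$. For the first two this was shown in Subsection 2.1. For the third, the fixed points of $\gamma$ lie over its fixed points $r\Gamma_j\in V_j$. On such a fibre, $\gamma$ acts as the nontrivial element $r^{-1}\gamma r$ of $\Gamma_j$. By Theorem 1.2 of Magee and Puder (2023), a fixed nontrivial element of a surface group has a bounded expected number of fixed points under a uniform homomorphism to $S_n$. Markov's inequality gives the third requirement. The chain can thus be constructed, and it satisfies (F).

Fix an admissible $\mathcal D$ at level $J$. By Theorem 2.2, $(R_j)_{j\ge J}$ satisfies (H). Join each vertex of $G_J$ to a vertex of $R$ by a path in $Y$. Lifting these paths gives maps $V(G_j)\to V(R_j)$ that are at most $|V(G_J)|$-to-one. Each edge of $G_J-\mathcal D$, extended by the two joining paths, is homotopic in $Y$ to an edge path in $R$. Hence vertices adjacent in $G_j-\mathcal D_j$ have images at bounded distance. By Lemma A.2, $(G_j-\mathcal D_j)_{j\ge J}$ satisfies (H).

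Now fix $\varepsilon>0$. The genus of $\Sigma_J$ tends to infinity, so we can choose $J$ such that Lemma A.3 applies to the dual of $G_J$. There are finitely many admissible sets at level $J$. We may therefore choose one pair $\delta<1/|V(G_J)|$ and $K$ that works in (H), with this $\varepsilon$, for all the sequences $(G_j-\mathcal D_j)_{j\ge J}$.

Let $U\subset V(G_j)$ satisfy $|U|\le\delta|V(G_j)|$. We may assume $E(U)\ne\emptyset$, which forces $j>J$. Project the uniform measure on $E(U)$ to the edges of $G_J$. Lemma A.3 gives an admissible $\mathcal D$ with

$$
|E(U)\cap\mathcal D_j|\le\varepsilon|E(U)|\le2g_0\varepsilon|U| .
$$

Delete these edges, and then at most $\varepsilon|U|$ further ones using (H) for $G_j-\mathcal D_j$. The remaining components have at most $K$ vertices. Thus $(G_j)$ satisfies (H).

If $\Gamma_0$ is free, let $G_0$ be a bouquet of circles and use random coverings of $G_j$ itself. Connectedness follows from the same count of invariant subsets. The expected number of fixed points of a nontrivial word is bounded by Nica (1994). So we again obtain (F), and Theorem 2.2 gives (H) for $(G_j)$ directly.

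In both cases it remains to pass to an arbitrary finite $S\subset\Gamma$. Choose representatives $r$ for $\Gamma/\Gamma_0$, and map $rh\Gamma_j\in V_j$ to $h\Gamma_j\in\Gamma_0/\Gamma_j$. For $s\in S$ we have $sr=r'h'$, where $r'$ is a representative and $h'$ lies in a fixed finite subset of $\Gamma_0$. Lemma A.2 therefore applies, and the chain satisfies (H).

The last assertion follows from Theorem 2.1, since every lattice in $\mathrm{PSL}_2(\mathbb R)$ has a finite index subgroup of one of the two types. ∎

### A.4 Proof of Corollary 2.4.

Take the tower of Theorem 2.3 with $\Gamma=\Gamma_0$. We use the fact that perimeter is at least area for bounded sets in the hyperbolic plane. Fix $r>0$ smaller than the injectivity radius of $\Sigma_0$. We may assume that $\Omega$ is connected, is not contained in a ball of radius $r$, and satisfies $\operatorname{length}(\partial\Omega)\le\operatorname{area}(\Omega)$.

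For $x\in\Omega$, every circle of radius less than $r$ about $x$ either lies in $\Omega$ or meets $\partial\Omega$. Hence the area of $\Omega\cap B(x,r)$ plus the length of $\partial\Omega\cap B(x,r)$ is bounded below by a positive constant. Tile $\Sigma_j$ by copies of a convex fundamental polygon. By bounded overlap of these balls, at most $C\operatorname{area}(\Omega)$ tiles meet $\Omega$, with $C$ independent of $j$.

For $k\ge j$, let $\Omega_k$ be the preimage of $\Omega$ in $\Sigma_k$, and let $U$ be the set of tiles meeting it. The adjacency graph of the tiles is a Schreier graph, and $|U|\le C\operatorname{area}(\Omega_k)$. Given $\varepsilon'>0$ and sufficiently small $\delta$, condition (H) lets us cut at most $\varepsilon'|U|$ sides so that $U$ splits into pieces of at most $K$ tiles.

By (F), all but $o(|V_k|)$ of these tiles belong to pieces contained in embedded discs. Apply the isoperimetric inequality of the plane to the part of $\Omega_k$ in each such piece and sum. This gives

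$$
\operatorname{area}(\Omega_k)-o(|V_k|)\le\operatorname{length}(\partial\Omega_k)+C'\varepsilon'\operatorname{area}(\Omega_k),
$$

where $C'$ depends only on $\Sigma_0$ and the polygon. Divide by the degree of $\Sigma_k\to\Sigma_j$, let $k\to\infty$, and take $\varepsilon'=\varepsilon/C'$. ∎

### A.5 Proof of Theorem 3.1.

Suppose a profinite action is infinitesimally contained in $\Gamma$, and let $\Lambda\le\Gamma$ be nonamenable. By Følner's criterion, applied on each coset of $\Lambda$, there are a finite $F\subset\Lambda$ and $\theta>0$ such that

$$
\min_{\gamma\in F}|B\cap\gamma B|\le(1-\theta)|B|\qquad\text{for all finite }B\subset\Gamma.
$$

Applying (1.1) with $k=1$, the set $F\cup\{1\}$ and $\varepsilon<\theta/2$ shows that $\Lambda$-invariant sets of positive measure cannot be arbitrarily small. Hence the number of $\Lambda$-orbits on $V_j$ is bounded. This number is nondecreasing in $j$, so it is constant from some level $J$ on. Every $\Lambda$-orbit in $V_j$, $j\ge J$, is then a union of fibres over $V_J$.

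Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the commuting subgroups. Choose $J$ that works for both $\Lambda_1$ and $\Lambda_2$, and let $\Lambda'$ be the kernel of the action of $\Lambda_3$ on $V_J$. For $j\ge J$, $x\in V_j$ and $u,v\in\Lambda'$, there are $a\in\Lambda_1$ and $b\in\Lambda_2$ with $ux=ax$ and $vx=bx$. Therefore

$$
uvx=ubx=bux=bax=abx=avx=vax=vux .
$$

So $[\Lambda',\Lambda']$ acts trivially on every $V_j$. This group is nonamenable, because $\Lambda'$ has finite index in $\Lambda_3$ and its abelianization is amenable. Its number of orbits, which is $|V_j|$, must therefore be bounded. This contradicts the strict decrease of the chain. ∎
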